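\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}

\title[Source-sink mutations of denominator vectors]
{Source-sink mutations of denominator vectors\\ of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the source-sink conjecture of Reading and Stella on denominator vectors, compute its error in every skew-symmetrizable cluster algebra, and classify the mutation classes to which a sink or source can always be attached without violating it.
\end{abstract}

\maketitle

\section{Introduction}

In a cluster algebra $\mathcal A(B)$ of rank $n$, each cluster variable $z$ is a Laurent polynomial in each cluster ${\bf x}_t$ \cite{FZ1}. The exponents in the denominator form the {\em $d$-vector} $d^t(z)$. There is a simple recursion for $d^t(z)$ when $z$ is mutated, but it is harder to say what happens when the reference cluster ${\bf x}_t$ is mutated. Reading and Stella \cite{RS} proposed a formula for this and found that it does not hold for all mutations. They conjectured that it does hold for mutation at a sink or a source, where it becomes a piecewise linear reflection. Write $[a]_+=\max(a,0)$.

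\begin{Conjecture}[\cite{RS}]\label{conj}
Let $k$ be a sink or a source of $B_t=(b_{ij})$, and let $t'$ be obtained from $t$ by mutation at $k$. Then every cluster variable $z$ satisfies
\begin{equation}\label{RS}
d^{t'}_k(z)=-d^t_k(z)+\Big[\sum_j|b_{kj}|\,d^t_j(z)\Big]_+ .
\end{equation}
\end{Conjecture}

The other components of the $d$-vector do not change, so \eqref{RS} describes the whole mutation. The conjecture is known (i) in finite type and in rank $2$ \cite{RS}, and (ii) when $B_t$ is acyclic (see \cite{CK,RuS}). It is also stated as a theorem for marked surfaces in \cite{RS}; we return to this below.

We show that the conjecture is false. Let $f^t_j(z)$ be the degree in $y_j$ of the $F$-polynomial of $z$ with respect to ${\bf x}_t$, and put
$$\delta^t_j(z)=f^t_j(z)-[d^t_j(z)]_+ .$$
This number is always nonnegative.

\begin{Theorem}\label{thmA}
{\rm (i)} Conjecture \ref{conj} holds for $n\leq3$. For every $n\geq4$ it fails for a connected skew-symmetric matrix.

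{\rm (ii)} In every skew-symmetrizable cluster algebra, mutation at a sink or source $k$ satisfies
$$d^{t'}_k(z)=-d^t_k(z)+\sum_j|b_{kj}|\,f^t_j(z).$$
The left side of \eqref{RS} exceeds the right side by exactly $\sum_j|b_{kj}|\,\delta^t_j(z)$.
\end{Theorem}

The counterexample for $n=4$ takes three mutations and can be checked by hand. It comes from a triangulated annulus, so the surface case stated in \cite{RS} also needs a correction.

We next determine when \eqref{RS} is true. Call an index $j$ {\em tight} for $B_t$ if $\delta^t_j(z)=0$ for all cluster variables $z$.

\begin{Theorem}\label{thmB}
Let $k$ be a sink or source of a skew-symmetrizable matrix $B_t$, and let $B^\circ$ be obtained by deleting row and column $k$.

{\rm (i)} Formula \eqref{RS} holds for all $z$ if and only if every neighbour of $k$ is tight for $B^\circ$.

{\rm (ii)} Suppose that $B^\circ$ has a reddening sequence. Let $\xi_j$ be the cluster variable of $\mathcal A(B^\circ)$ with $g$-vector $-{\bf e}_j$. Then \eqref{RS} holds for all $z$ if and only if, for every neighbour $j$ of $k$, the $F$-polynomial of $\xi_j$ has degree one in $y_j$.
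\end{Theorem}

Part (ii) is a finite test. We do not give a finite test for an arbitrary single seed without a reddening sequence. For whole mutation classes, however, the answer is complete.

\begin{Theorem}\label{thmC}
For a connected skew-symmetrizable matrix $B$, the following are equivalent.
\begin{enumerate}
\item[(i)] Conjecture \ref{conj} holds at $(t,k)$ whenever deleting $k$ from $B_t$ leaves a matrix mutation equivalent to $B$.
\item[(ii)] In $\mathcal A(B)$ we have $f^t(z)=d^t(z)$ for all $t$ and all cluster variables $z\notin{\bf x}_t$.
\item[(iii)] $B$ is of finite type, or has size $2$, or has size $3$ and is not mutation equivalent to an acyclic matrix.
\end{enumerate}
\end{Theorem}

Condition (ii) is Conjecture 7.17 of Fomin and Zelevinsky \cite{FZ4}, so Theorem \ref{thmC} also gives the exact range of that conjecture. Fu and Keller \cite{FK} showed that it fails in type $\widetilde A_2$, building on work of Buan, Marsh and Reiten \cite{BMR}. Our counterexample is obtained by attaching a source to a quiver of that type. Gyoda \cite{G} proved (ii) in finite type and in rank $2$, and we use his theorem. Buan, Marsh and Reiten decided when $d$-vectors are dimension vectors in the cluster category of an acyclic quiver, and Yurikusa \cite{Y} treated surfaces. Proposition \ref{proprho} and the equivalence of (ii) and (iii) extend the results of \cite{BMR} beyond acyclic skew-symmetric type. An initial-seed recursion for $f$-vectors was given by Fujiwara and Gyoda \cite{FjG}.

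Section 2 collects the results that we use. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections 3, 4 and 5.

\section{Preliminaries}

We follow the conventions of \cite{FZ4}. An $n\times n$ integer matrix $B=(b_{ij})$ is {\bf skew-symmetrizable} if $SB$ is skew-symmetric for some positive diagonal integer matrix $S$. We draw an arrow $i\to j$ when $b_{ij}>0$. The words {\bf connected}, {\bf acyclic}, {\bf neighbour}, {\bf sink} and {\bf source} refer to this directed graph. The principal submatrix on a set $I$ is denoted by $B_I$.

A cluster pattern assigns a seed, with cluster ${\bf x}_t$ and exchange matrix $B_t$, to each vertex $t$ of the $n$-regular tree. We write $\mu_kt$ for the vertex adjacent to $t$ in direction $k$. Neither the $d$-vectors nor the equalities between cluster variables depend on the coefficients \cite{FZ4,CL2}. So, when expanding in ${\bf x}_t=(x_1,\dots,x_n)$, we may use principal coefficients at $t$. We omit the superscript $t$ when it is clear.

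\begin{Theorem}[\cite{FZ4,GHKK}]\label{thmF}
Put $\hat y_j=y_j\prod_ix_i^{b_{ij}}$, where $B_t=(b_{ij})$. Each cluster variable has the form
$$z={\bf x}^{g}F_z(\hat y_1,\dots,\hat y_n),$$
where $g=g^t(z)\in\mathbb Z^n$ and $F_z$ is a polynomial with nonnegative integer coefficients and constant term $1$. If $f_j$ is the degree of $F_z$ in $y_j$, then the monomial ${\bf y}^f$ occurs in $F_z$. The vectors $d^t(z)$ and $f^t(z)$ do not change when $B_t$ is replaced by $-B_t$.
\end{Theorem}

Let $E(z)\subset\mathbb N^n$ be the set of exponents of $F_z$. The term indexed by $e\in E(z)$ contains $x_j$ to the power
$$m_j(e)=g_j+\sum_ib_{ji}e_i,$$
and $d_j(z)=-\min_{e\in E(z)}m_j(e)$. We use the same notation for cluster monomials. The vectors $d$, $f$ and $g$ of a cluster monomial are the sums of those of its factors.

\begin{Proposition}\label{propmut}
Let $t'=\mu_it$, and let a prime denote data with respect to $t'$. Let $z$ be a cluster monomial.

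{\rm (i)} {\rm (\cite[Sections 6 and 7]{FZ4}, \cite{NZ,GHKK})} We have $g_i'=-g_i$, and
$$g'_j=g_j+[b_{ji}]_+g_i-b_{ji}\min(g_i,0)\quad(j\neq i),$$
$$F'_z({\bf y}')\,(1+y_i')^{-[g_i]_+}=F_z({\bf y})\,(1+y_i)^{-[-g_i]_+},$$
where $y_i'=y_i^{-1}$ and $y_j'=y_jy_i^{[b_{ij}]_+}(1+y_i)^{-b_{ij}}$ for $j\neq i$. In particular, $f_j'=f_j$ for $j\neq i$.

{\rm (ii)} {\rm (\cite[Proposition 2.5]{RS}; see also \cite{CL1})} We have $d_j'=d_j$ for $j\neq i$.
\end{Proposition}

An {\bf $I$-sequence} is a sequence of mutations in directions belonging to $I$. If $z$ is obtained from ${\bf x}_t$ by an $I$-sequence, the $I$-components of $d^t(z)$ and $f^t(z)$ can be computed in $\mathcal A((B_t)_I)$. This is immediate from the recursions \cite[(5.3) and (7.7)]{FZ4}.

\begin{Theorem}\label{thmknown}
Let $z$ be a cluster variable.

{\rm (i)} {\rm (\cite{CL1} for skew-symmetric matrices, \cite{CL2} in general)} If $z\notin{\bf x}_t$, then $d^t(z)\in\mathbb N^n$.

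{\rm (ii)} {\rm (\cite{FG})} If $z$ and $x_{j;t}$ belong to a common cluster, then $f^t_j(z)=0$.

{\rm (iii)} {\rm (The enough $g$-pairs property, \cite{CL2})} For every set $I$ there are a vertex $t'$, joined to $t$ by an $I$-sequence, and a monomial $u$ in the variables $x_{i;t'}$, $i\in I$, such that $g^t(u)$ and $g^t(z)$ have the same $I$-components.

{\rm (iv)} {\rm (\cite{G})} In finite type and in rank $2$, $\delta^t_j(z)=0$ for all $t$ and $j$.
\end{Theorem}

By Proposition \ref{propmut}(i), the $I$-components of a $g$-vector evolve along an $I$-sequence independently of the other components. Hence the vertex $t'$ in (iii) satisfies
\begin{equation}\label{bong}
g_i^{t'}(z)\geq0\qquad\text{for all } i\in I.
\end{equation}

\begin{Definition}
A {\bf reddening sequence} for $B_t$ is a sequence of mutations from $t$ to a cluster whose $g$-vectors with respect to $t$ are $-{\bf e}_1,\dots,-{\bf e}_n$ in some order.
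\end{Definition}

Finally we recall theta functions, in the coordinates of \cite{M,CL2}. Each wall of the cluster scattering diagram of $B=B_t$ lies in a hyperplane $\nu^\perp=\{p\in\mathbb R^n:p^\top S\nu=0\}$ with $0\neq\nu\in\mathbb N^n$. Fix a general point $Q\in\mathbb R^n_{>0}$. A {\bf broken line} for $g\in\mathbb Z^n$ is a piecewise linear path $p:(-\infty,0]\to\mathbb R^n$ ending at $Q$, whose linear pieces carry vectors $e(\tau)\in\mathbb N^n$. On the first piece $e(\tau)=0$, and on every piece $p'(\tau)=-(g+Be(\tau))$. Each bend takes place on a wall in some $\nu^\perp$ and increases $e(\tau)$ by a positive multiple of $\nu$. The theta function $\vartheta_g$ is a sum over broken lines of the monomials ${\bf x}^g\hat{\bf y}^{e(0)}$, with positive integer weights.

\begin{Theorem}[{\cite[Theorem 4.9 and Proposition 6.4]{GHKK}}]\label{thmtheta}
If $g$ is the $g$-vector of a cluster monomial, then $\vartheta_g$ is that cluster monomial. A product of theta functions whose indices have sum $g$ equals
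$\sum_{e\in\mathbb N^n}\alpha_e{\bf y}^e\vartheta_{g+Be}$, with $\alpha_e\in\mathbb N$ and $\alpha_0=1$.
\end{Theorem}

\section{The proof of Theorem \ref{thmA}}

Fix $t$ and a cluster variable $z$. For an index $j$, let $F_{z,j}$ be the sum of those terms of $F_z$ for which $m_j(e)=-d_j(z)$.

\begin{Lemma}\label{lemwidth}
{\rm (i)} If $t'=\mu_jt$, then $d_j^{t'}(z)=\max_{e\in E(z)}m_j(e)$.

{\rm (ii)} If $z\neq x_j$, then $F_{z,j}=(1+y_j)^{d_j(z)}G$ for a nonzero polynomial $G$. Consequently $\delta_j(z)\geq0$, and if $\delta_j(z)=0$ then $G$ does not involve $y_j$.
\end{Lemma}

\begin{proof}
Write $z=\sum_ax_j^az_a$, where the $z_a$ do not involve $x_j$. The exchange relation is $x_jx_j'=P$, where $P$ is a monomial times $1+\hat y_j$ and does not involve $x_j$. Thus
$$z=\sum_a(x_j')^{-a}P^az_a ,$$
which gives (i). By the Laurent phenomenon at $t'$, each $P^az_a$ is a Laurent polynomial.

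Now let $z\neq x_j$, so that $d_j(z)\geq0$. Taking $a=-d_j(z)$, we see that $(1+\hat y_j)^{d_j(z)}$ divides $F_{z,j}(\hat{\bf y})$ in $\mathbb Z[{\bf x}^{\pm1},{\bf y}^{\pm1}]$. This ring is also the Laurent polynomial ring in ${\bf x}$ and $\hat{\bf y}$, so we obtain the factorization in (ii). Comparing degrees gives $f_j(z)\geq d_j(z)+\deg_{y_j}G$.
\end{proof}

For $z=x_j$ we have $\delta_j(z)=0$. So $\delta_j(z)\geq0$ in all cases.

\begin{Lemma}\label{lemsupp}
If $0\neq e\in E(z)$, then there is an index $i$ with $e_i>0$ and $g_i(z)<0$.
\end{Lemma}

\begin{proof}
Take a broken line for $g=g(z)$ with $e(0)=e$, and put $\psi(\tau)=p(\tau)^\top Se(\tau)$. This function is continuous, since a bend in direction $\nu$ occurs on $\nu^\perp$. It vanishes on the first piece, and $\psi(0)=Q^\top Se>0$. Since $SB$ is skew-symmetric, $\psi'(\tau)=-g^\top Se(\tau)$ on each piece. Hence $g^\top Se(\tau)<0$ for some $\tau$. As $0\leq e(\tau)\leq e$ componentwise, the lemma follows.
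\end{proof}

\begin{Proposition}\label{proprho}
Suppose that a cluster variable $\xi$ has $g^t(\xi)=-{\bf e}_j$, and put $\rho=f_j^t(\xi)$. Then
$$[d_j^t(z)]_+\leq f_j^t(z)\leq\rho\,[d_j^t(z)]_+$$
for all cluster variables $z$. The index $j$ is tight for $B_t$ if and only if $\rho=1$.
\end{Proposition}

\begin{proof}
The first inequality is already proved. By Proposition \ref{propmut}, mutations in directions other than $j$ preserve $d_j(z)$, $f_j(z)$, $\rho$ and the equality $g(\xi)=-{\bf e}_j$. By \eqref{bong} we may therefore assume that $g_i(z)\geq0$ for all $i\neq j$.

If $g_j(z)\geq0$ as well, then $F_z=1$ by Lemma \ref{lemsupp}, and the second inequality is trivial. Otherwise put $r=-g_j(z)>0$. The constant term of $F_z$ gives $d_j(z)\geq r$. The product
$$\xi^r\prod_{i\neq j}x_i^{g_i(z)}$$
is a product of theta functions whose indices have sum $g(z)$. By Theorem \ref{thmtheta} it equals $z$ plus a series with nonnegative coefficients. Thus $F_\xi^r-F_z$ has nonnegative coefficients, and $f_j(z)\leq\rho r\leq\rho\,d_j(z)$. In particular $j$ is tight if $\rho=1$.

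Conversely, suppose that $\delta_j(\xi)=0$. By Lemma \ref{lemwidth}(ii), $F_{\xi,j}$ contains a monomial ${\bf y}^e$ with $e_j=0$. Lemma \ref{lemsupp} forces $e=0$. Hence $d_j(\xi)=-m_j(0)=1$, and so $\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(ii) By Lemma \ref{lemwidth}(i),
$$d_k^{t'}(z)+d_k^t(z)=\max_{e\in E(z)}m_k(e)-\min_{e\in E(z)}m_k(e).$$
The entries $b_{kj}$ weakly agree in sign. The set $E(z)$ contains $0$ and $f$, and lies in the box between them. So the two extreme values are taken at $0$ and $f$, and their difference is $\sum_j|b_{kj}|f_j$. This is the asserted formula.

By Theorem \ref{thmknown}(i), the vector $d^t(z)$ is either nonnegative or of the form $-{\bf e}_i$. In both cases $[\sum_j|b_{kj}|d_j]_+=\sum_j|b_{kj}|[d_j]_+$, which gives the error term.

(i) If $n\leq3$ and $B_t$ has a sink or source, then $B_t$ is acyclic. Number the indices so that $b_{ij}\geq0$ for $i>j$, and mutate at $1,2,\dots,n$ in turn. At step $j$ the index $j$ is a sink and its coefficient is still $y_j$. The new variable therefore has $g$-vector $-{\bf e}_j$ and $F$-polynomial
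$$F_j=1+y_j\prod_{i<j}F_i^{|b_{ij}|}.$$
This has degree one in $y_j$. By Proposition \ref{proprho} every index is tight, and \eqref{RS} follows from (ii).

For $n=4$, take trivial coefficients and
$$B_t=\begin{pmatrix}0&2&-1&0\\-2&0&1&0\\1&-1&0&-1\\0&0&1&0\end{pmatrix}.$$
The arrows are $1\rightrightarrows2\to3\to1$ and $4\to3$, so $4$ is a source. Mutating at $3$, then $1$, then $2$ produces in turn
$$x_3'=\frac{x_1+x_2x_4}{x_3},\qquad x_1'=\frac{x_4+x_2x_3'}{x_1},\qquad z=\frac{x_1'+x_3'x_4}{x_2}.$$
Expanding, we find
$$z=\frac{x_1x_2+(x_1^2+x_2^2+x_3)x_4+x_1x_2x_4^2}{x_1x_2x_3},\qquad d^t(z)=(1,1,1,0)^\top .$$
For $t'=\mu_4t$, formula \eqref{RS} predicts $d_4^{t'}(z)=1$. But $x_4=(1+x_3)/x_4'$, so
$$z=\frac{x_1x_2(x_4')^2+(x_1^2+x_2^2+x_3)(1+x_3)x_4'+x_1x_2(1+x_3)^2}{x_1x_2x_3(x_4')^2},$$
and $d_4^{t'}(z)=2$.

For $n>4$, add a path $4\to5\to\cdots\to n$. The index $4$ is still a source, and the expansion of $z$ in ${\bf x}_t$ is unchanged. Formula \eqref{RS} again predicts $1$, while Lemma \ref{lemwidth}(i) gives $2$.
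\end{proof}

Mutating the $4\times4$ matrix above at $3$ and then at $4$ gives the quiver with arrows $1\to2$ and $1\to4\to3\to2$. So it belongs to a triangulation of the annulus with three marked points on one boundary component and one on the other \cite{FST}.

\section{The proof of Theorem \ref{thmB}}

Put $I=\{1,\dots,n\}\setminus\{k\}$, so that $B^\circ=(B_t)_I$. The next lemma is a form of Muller's pull-back theorem for scattering diagrams \cite{M}. We include a direct proof.

\begin{Lemma}\label{lemfreeze}
For every cluster variable $z$ of $\mathcal A(B_t)$ there is a cluster monomial $u$ of $\mathcal A(B^\circ)$ such that $g_i(u)=g_i(z)$ for $i\in I$ and $F_u=F_z|_{y_k=0}$.
\end{Lemma}

\begin{proof}
Under a mutation in a direction $i\in I$, the variable $y_k'$ is $y_k$ times a nonzero rational function of $y_i$. The other $y_j'$ do not involve $y_k$. Setting $y_k=0$ in Proposition \ref{propmut}(i), we see that the pair
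$$\big((g_i(z))_{i\in I},\ F_z|_{y_k=0}\big)$$
obeys the same mutation rules as the $g$-vector and $F$-polynomial of a cluster monomial of $\mathcal A(B^\circ)$.

Choose $t'$ as in \eqref{bong}. By Lemma \ref{lemsupp}, the pair at $t'$ has the form $(v,1)$ with $v\in\mathbb N^I$. This is also the pair at $t'$ of the cluster monomial $u=\prod_{i\in I}x_{i;t'}^{v_i}$ of $\mathcal A(B^\circ)$. Mutating back to $t$ proves the lemma.
\end{proof}

\begin{Lemma}\label{lemdelete}
If $k$ is a sink or source, then an index $j\in I$ is tight for $B_t$ if and only if it is tight for $B^\circ$.
\end{Lemma}

\begin{proof}
Each cluster variable of $\mathcal A(B^\circ)$ corresponds to one of $\mathcal A(B_t)$ with the same $d_j$ and $f_j$. This proves the ``only if'' part.

Suppose that $j$ is tight for $B^\circ$. Replacing $B_t$ by $-B_t$ if necessary, we may assume that $k$ is a sink. Let $z$ be a cluster variable of $\mathcal A(B_t)$ and put $f=f(z)$. We must show that $\delta_j(z)=0$. This is clear if $f_j=0$, so assume that $f_j>0$. In particular $z\neq x_k$.

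The variable obtained by mutating $x_k$ has $g$-vector $-{\bf e}_k$ and $F$-polynomial $1+y_k$. Hence $k$ is tight by Proposition \ref{proprho}. By Lemma \ref{lemwidth}(ii),
$$F_{z,k}=(1+y_k)^{f_k}G,$$
where $G$ does not involve $y_k$. Since $b_{ki}\leq0$ for all $i$, the function $m_k$ takes its minimum on $E(z)$ at $f$. So ${\bf y}^f$ occurs in $F_{z,k}$, and therefore so does ${\bf y}^{f-f_k{\bf e}_k}$. It follows that the monomial $u$ of Lemma \ref{lemfreeze} satisfies $f_j(u)=f_j>0$.

By Theorem \ref{thmknown}(ii), $x_j$ is not a factor of $u$. Since $j$ is tight for $B^\circ$, summing over the factors of $u$ gives $d_j(u)=f_j(u)$. By Lemma \ref{lemfreeze}, each exponent of $x_j$ that occurs in $u$ also occurs in $z$. Thus $d_j(z)\geq d_j(u)=f_j$, and $\delta_j(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The numbers $\delta_j(z)$ are nonnegative. So by Theorem \ref{thmA}(ii), formula \eqref{RS} holds for all $z$ exactly when every neighbour of $k$ is tight for $B_t$. Lemma \ref{lemdelete} now gives (i). Applying Proposition \ref{proprho} to $B^\circ$ gives (ii).
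\end{proof}

\section{The proof of Theorem \ref{thmC}}

Fix an initial vertex $t_0$ and an index $j$. For each vertex $t$ define row vectors $u=u(t)$ and $v=v(t)$ by
$$u_s=d_j^{t_0}(x_{s;t}),\qquad v_s=f_j^{t_0}(x_{s;t}).$$
We compare their recursions by means of two further row vectors $a=a(t)$ and $a^*=a^*(t)$. They start from $a(t_0)={\bf e}_j$ and $a^*(t_0)=-{\bf e}_j$. Under mutation at $s$, each of them changes by the rule for an additional row $r$ of $B_t=(b_{il})$:
\begin{equation}\label{row}
r_s'=-r_s,\qquad r_i'=r_i+[r_s]_+[b_{si}]_+-[-r_s]_+[-b_{si}]_+\quad(i\neq s).
\end{equation}
For a row vector $w$, put $P_s(w)=\sum_i[b_{is}]_+w_i$ and $N_s(w)=\sum_i[-b_{is}]_+w_i$.

\begin{Lemma}\label{lemrec}
Under mutation at $s$,
$$u_s+u_s'=\max(P_s(u),N_s(u)),\qquad v_s+v_s'=\max(P_s(v),N_s(v))+\varepsilon_s,$$
where $\varepsilon_s=\min(|a_s|,|a_s^*|)$ if $a_sa_s^*<0$, and $\varepsilon_s=0$ otherwise.
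\end{Lemma}

\begin{proof}
The first equation is \cite[(7.7)]{FZ4}. Write $P=P_s(v)$ and $N=N_s(v)$. The vector $a$ is row $j$ of the $C$-matrix. Taking degrees in $y_j$ in the recursion for $F$-polynomials \cite[Proposition 5.1]{FZ4} gives
$$v_s+v_s'=\max([a_s]_++P,\ [-a_s]_++N).$$

Let $Y_s$ be the coefficient at $(s,t)$ in the universal semifield. By \cite[Proposition 3.13]{FZ4}, it equals ${\bf y}^{c_s}\prod_iF_{x_{i;t}}^{b_{is}}$, where $c_s$ is the $c$-vector. Its degree in $y_j$ is therefore $a_s+P-N$. On the other hand, minus the degree in $y_j$ is a semifield homomorphism to $(\mathbb Z,\min,+)$. So the numbers $-\deg_{y_j}Y_s$ satisfy \eqref{row} with initial value $-{\bf e}_j$, and they equal $a_s^*$. Hence $N-P=a_s+a_s^*$, and
$$v_s+v_s'=P+\max([a_s]_+,\ [a_s]_++a_s^*)=P+[a_s]_++[a_s^*]_+ .$$
Since $\max(P,N)=P+[a_s+a_s^*]_+$ and $[a_s]_++[a_s^*]_+-[a_s+a_s^*]_+=\varepsilon_s$, the lemma follows.
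\end{proof}

Along a path from $t_0$, the vectors $u=-{\bf e}_j$, $v=0$, $a={\bf e}_j$ and $a^*=-{\bf e}_j$ stay constant until the first mutation at $j$. Directly after that mutation, in terms of the new matrix,
\begin{equation}\label{exit}
u=v={\bf e}_j,\qquad a_j=-1,\quad a_j^*=1,\qquad a_i=[-b_{ji}]_+,\quad a_i^*=-[b_{ji}]_+\quad(i\neq j).
\end{equation}

Call a $3\times3$ matrix {\bf mutation-cyclic} if every matrix in its mutation class has an oriented triangle as its graph. Call a pair $\{p,q\}$ {\bf heavy} if $|b_{pq}b_{qp}|\geq4$.

In a mutation-cyclic matrix every pair is heavy. This is well known, and we recall the argument. Put $\lambda=\sqrt{|b_{pq}b_{qp}|}$ and mutate alternately at $p$ and $q$. By \cite[Proposition 8.1]{FZ2}, the corresponding square roots for the other two pairs form a positive sequence with $w_{m+1}=\lambda w_m-w_{m-1}$. If $\lambda<2$, every nonzero solution of this recurrence changes sign, a contradiction.

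\begin{Lemma}\label{lemcyclic}
If $B_{t_0}$ is mutation-cyclic of size $3$, then every index is tight for $B_{t_0}$.
\end{Lemma}

\begin{proof}
Follow a path from $t_0$ without backtracking. By \eqref{exit} and Lemma \ref{lemrec}, it is enough to show that $\varepsilon=0$ at every step after the first mutation at $j$.

At a vertex on this part of the path, let $s$ be the last direction used, and name the other indices so that $p\to s\to q\to p$. Call a row $r$ {\em forward} if
$$r_p\geq0\geq r_q,\qquad 2r_s+|b_{ps}|r_p\geq0,\qquad 2r_s+|b_{qs}|r_q\leq0 .$$
All pairs are heavy, so the rows $a$ and $a^*$ in \eqref{exit} are forward. The next mutation is at $p$ or at $q$. If $a$ and $a^*$ are both forward, then $\varepsilon_p=\varepsilon_q=0$. It remains to show that forward rows stay forward.

Mutate at $p$. The new orientation is $s\to p\to q\to s$, and \eqref{row} gives
$$r_p'=-r_p\leq0,\qquad r_q'=r_q\leq0,\qquad r_s'=r_s+|b_{ps}|r_p\geq\tfrac12|b_{ps}|r_p\geq0 .$$
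Then $2r_p'+|b_{sp}|r_s'\geq(\tfrac12|b_{sp}b_{ps}|-2)r_p\geq0$ and $2r_p'+|b_{qp}|r_q'\leq0$. So $r'$ is forward.

Mutate instead at $q$. The new orientation is $p\to q\to s\to p$, and
$$r_q'=-r_q\geq0,\qquad r_p'=r_p\geq0,\qquad r_s'=r_s+|b_{qs}|r_q\leq\tfrac12|b_{qs}|r_q\leq0 .$$
Then $2r_q'+|b_{pq}|r_p'\geq0$ and $2r_q'+|b_{sq}|r_s'\leq(\tfrac12|b_{sq}b_{qs}|-2)r_q\leq0$. So $r'$ is again forward.
\end{proof}

\begin{Lemma}\label{lemdetect}
Suppose that at some vertex $t$ we have $a_sa_s^*<0$, and $v_i>0$ for some $i\neq s$. Then $j$ is not tight for $B_{t_0}$.
\end{Lemma}

\begin{proof}
The variable $x_{i;t}$ belongs to the clusters at $t$ and at $\mu_st$. By Theorem \ref{thmknown}(ii), neither cluster contains $x_{j;t_0}$. Hence $u\geq0$ at both vertices. If $j$ were tight, we would have $u=v$ at both vertices. This contradicts Lemma \ref{lemrec}, because $\varepsilon_s>0$.
\end{proof}

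\begin{Lemma}\label{lemacyclic}
Let $B$ be a connected acyclic matrix of size $3$ and of infinite type. Then some matrix mutation equivalent to $B$ has an index that is not tight.
\end{Lemma}

\begin{proof}
The underlying graph of $B$ is a triangle or a path. A path can be reoriented freely by mutating at its ends. So we may assume that $1\to2\to3$, possibly with a further arrow $1\to3$. Put
$$\alpha=|b_{21}|,\qquad\beta=|b_{23}|,\qquad\gamma=|b_{32}|,\qquad K=|b_{12}b_{21}|,\qquad L=\beta\gamma .$$
For a path we may also assume that $K\leq L$. The paths with $(K,L)=(1,1)$ or $(1,2)$ are of finite type. This leaves three cases. In each we choose a vertex $t_1$ and an index $j$, put $t_0=\mu_jt_1$, and apply Lemma \ref{lemdetect}. The rows at $t_1$ are given by \eqref{exit}.

Case (I): $b_{13}>0$. Take $B_{t_1}=B$ and $j=2$. At $t_1$ we have $a=(\alpha,-1,0)$ and $a^*=(0,1,-\beta)$. After mutation at $1$ we have $a_3=\alpha b_{13}>0$, $a_3^*=-\beta<0$ and $v_2=1$. Lemma \ref{lemdetect} applies with $s=3$ and $i=2$.

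Case (II): $b_{13}=0$ and $K,L\geq2$. Take $B_{t_1}=B$ and $j=2$. Mutating at $1,2,3$ gives the following rows.
$$\begin{array}{c|c|c|c}
&\text{graph}&a&a^*\\\hline
t_1&1\to2\to3&(\alpha,\,-1,\,0)&(0,\,1,\,-\beta)\\
\mu_1&1\leftarrow2\to3&(-\alpha,\,K-1,\,0)&(0,\,1,\,-\beta)\\
\mu_2&1\to2\leftarrow3&(\alpha(K-2),\,1-K,\,\beta(K-1))&(\alpha,\,-1,\,0)\\
\mu_3&1\to2\to3&(\alpha(K-2),\,(K-1)(L-1),\,-\beta(K-1))&(\alpha,\,-1,\,0)
\end{array}$$
At the end $a_2>0>a_2^*$. The first step gives $v_1=\alpha$, and the index $1$ is not mutated again. Lemma \ref{lemdetect} applies with $s=2$ and $i=1$.

Case (III): $b_{13}=0$, $K=1$ and $L\geq3$. Take $B_{t_1}=\mu_2B$ and $j=3$. In $B_{t_1}$ we have $|b_{13}|=|b_{23}|=\beta$ and $|b_{31}|=|b_{32}|=\gamma$. Mutating at $1,2,1,3,1$ gives the following rows.
$$\begin{array}{c|c|c|c}
&\text{graph}&a&a^*\\\hline
t_1&2\to1\to3\to2&(\gamma,\,0,\,-1)&(0,\,-\gamma,\,1)\\
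\mu_1&3\to1\to2&(-\gamma,\,0,\,L-1)&(0,\,-\gamma,\,1)\\
\mu_2&3\to1\leftarrow2&(-\gamma,\,0,\,L-1)&(-\gamma,\,\gamma,\,1)\\
\mu_1&3\leftarrow1\to2&(\gamma,\,-\gamma,\,-1)&(\gamma,\,0,\,1-L)\\
\mu_3&3\to1\to2&(0,\,-\gamma,\,1)&(\gamma(2-L),\,0,\,L-1)\\
\mu_1&2\to1\to3\to2&(0,\,-\gamma,\,1)&(\gamma(L-2),\,0,\,-L^2+3L-1)
\end{array}$$
Since $L\geq3$, at the end $a_3>0>a_3^*$. The first two steps give $v_1=\gamma$ and then $v_2=\gamma$, and the index $2$ is not mutated again. Lemma \ref{lemdetect} applies with $s=3$ and $i=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thmknown}(i), condition (ii) says that every index is tight for every matrix in the mutation class of $B$. So (ii) implies (i) by Theorem \ref{thmB}(i).

Conversely, suppose that $j$ is not tight for a matrix $B^\circ$ in this class. Attach a new index $k$ to $B^\circ$ with $b_{kj}=1$, $b_{jk}=-1$ and no other neighbours. The resulting matrix is skew-symmetrizable and has $k$ as a source. By Theorem \ref{thmB}(i) it violates \eqref{RS}. Thus (i) implies (ii).

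Theorem \ref{thmknown}(iv) and Lemma \ref{lemcyclic} show that (iii) implies (ii).

Finally, assume (ii), and suppose that $B$ is of infinite type and has size at least $3$. By the finite type classification \cite[Theorem 1.8]{FZ2}, we may mutate $B$ so that it has a heavy pair. Let $I$ be any connected triple of indices that contains a heavy pair. Then $B_I$ is of infinite type, and it inherits (ii) from $B$. By Lemma \ref{lemacyclic}, $B_I$ is not mutation equivalent to an acyclic matrix. So it is mutation-cyclic, and $I$ is an oriented triangle all of whose pairs are heavy.

Since $B$ is connected, it follows that every edge is heavy, and that any two edges with a common end lie in an oriented triangle. Hence the underlying graph of $B$ is complete and all its triangles are oriented. If there were at least four indices, some index would have two incoming or two outgoing arrows, and these cannot lie in an oriented triangle. So $B$ has size $3$ and is mutation-cyclic, which is (iii).
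\end{proof}

\end{document}
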